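\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\LACC}{{\rm (LACC)}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Associative, commutative and Lie algebras]{A characterisation of associative,\\ commutative and Lie algebras}
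\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We single out the three classical types of algebras, amongst all varieties of non-associative algebras over an infinite field, by two categorical conditions. The first weakens local algebraic cartesian closedness: the sum of two $B$-actions may depend on $B$, provided it does so additively. The second asks that sums of monomorphisms are monomorphisms. A non-abelian variety satisfies both precisely when it is the variety of Lie algebras, the variety of commutative associative algebras (possibly with $x^{p^r}=0$ in characteristic $p$), or a form of the variety of associative algebras. The three cases occur when the functors $B\flat(-)$ preserve sums, products, or neither. In particular, we obtain a categorical characterisation of the associative law which does not presuppose commutativity. The proof uses no computer algebra.
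\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to show that associative algebras, commutative associative algebras and Lie algebras---Loday's ``three graces''---are the solutions of a single categorical problem, and that this problem has essentially no other solutions.

The idea of describing an identity by a property of a category of algebras was carried out for the Jacobi identity by Garc\'ia-Mart\'inez and Van der Linden. They proved that a variety of anti-commutative algebras which is \emph{locally algebraically cartesian closed}, or \LACC, consists of Lie algebras~\cite{GV1}, and later removed the hypothesis of anti-commutativity~\cite{GV2}. Lie algebras have since been characterised by representability of actions~\cite{GTVV}, and by a combination of algebraic coherence with the Nielsen--Schreier property~\cite{DG}.

The natural next question is how to characterise \emph{associative} algebras. It was asked by Reimaa, Van der Linden and Vienne~\cite{RVV}, who answered it for commutative associative algebras by means of the cosmash product. The symmetry of that product confines their condition to the commutative case, and we know of no answer in the literature for associativity alone. Each of \cite{GV2,GTVV,DG,RVV} treats one type of algebra, and each relies on a computer calculation.

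Here we return to the comparison morphism studied in~\cite{GV1}. For Lie algebras it is invertible. For associative algebras it is not, but its kernel is governed by a simple rule. We turn this rule into an axiom, and prove in Section~\ref{Section Main} that, together with a mild exactness property of sums, it characterises the three graces (Theorem~\ref{Theorem Main}). The associative law itself is the subject of Corollary~\ref{Corollary Associativity}. Section~\ref{Section Other} discusses the hypotheses.

\subsection{Actions and their sums}
Let $\C$ be a semi-abelian category~\cite{JMT}, such as the category of groups or any variety of non-associative algebras. We write $\Pt_B(\C)$ for the category of split epimorphisms onto $B$ with a chosen section. We call its objects \defn{$B$-actions} and denote them by their kernels. The free $B$-action on $X$ is the kernel $B\flat X$ of the projection $B+X\to B$.

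Given $B$-actions $X$ and $Y$, we write $X\boxplus_B Y$ for the kernel of their sum in $\Pt_B(\C)$. It receives a canonical morphism
\[
\kappa_B\colon X+Y\to X\boxplus_B Y
\]
from the sum in $\C$. For free actions, this is the comparison $B\flat X+B\flat Y\to B\flat(X+Y)$. Pulling back along a morphism $A\to B$ makes $X$ and $Y$ into $A$-actions, and $\kappa_B$ then factors through $\kappa_A$.

\subsection{Exponentiation and coherence}
The category $\C$ is \defn{(LACC)} when all pullback functors $\Pt_B(\C)\to\Pt_A(\C)$ have right adjoints~\cite{Gray,BG}. Then every $\kappa_B$ is an isomorphism. For varieties the converse holds, and it is enough that the functors $B\flat(-)$ preserve binary sums~\cite{Gray}. Groups are \LACC~\cite{Gray}, and so are Lie algebras over any commutative ring~\cite{GrayLie}.

The category $\C$ is \defn{algebraically coherent} when every $\kappa_B$ is a regular epimorphism~\cite{CGV}. This is far weaker: for varieties of algebras over an infinite field, it only says that the square of an ideal is always an ideal~\cite{GV1}.

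\subsection{Algebraically balanced categories}
We introduce a condition between these two. We call $\C$ \defn{algebraically balanced} when it is algebraically coherent and, for all objects $A$, $A'$ and all $(A+A')$-actions $X$, $Y$,
\begin{equation}\label{Eq Additive}
\Ker(\kappa_{A+A'})=\Ker(\kappa_A)\vee\Ker(\kappa_{A'}).
\end{equation}
In other words, $X\boxplus_{A+A'}Y$ is the pushout of the quotients $X\boxplus_AY$ and $X\boxplus_{A'}Y$ of $X+Y$. Thus \LACC\ asks that the sum of two actions is independent of the acting object, and the new condition asks that it depends on that object additively.

\begin{example}\label{Example Associative}
For associative algebras, $X+Y$ is the direct sum of the alternating tensor products $X$, $Y$, $X\otimes Y$, $Y\otimes X$, $X\otimes Y\otimes X$, \dots, and $X\boxplus_BY$ is given by the same formula with tensor products over $B$. So $\kappa_B$ is surjective, and its kernel is the ideal generated by the elements
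\[
(xb)y-x(by)\quad\text{and}\quad (yb)x-y(bx)\qquad (x\in X,\ y\in Y,\ b\in B).
\]
Those $b$ for which all of these vanish in a given quotient of $X+Y$ form a subalgebra of $B$, since $(x(bb'))y=(xb)(b'y)=x((bb')y)$. This proves~\eqref{Eq Additive}. The same argument works for commutative associative algebras, where $X\boxplus_BY=X\oplus Y\oplus(X\otimes_BY)$.
\end{example}

\subsection{Flat sums}
We say that $\C$ has \defn{flat sums} when the sum $f+g$ of two monomorphisms is a monomorphism. For groups this follows from the normal form in a free product. For algebras it is a condition of Poincar\'e--Birkhoff--Witt type, related to the freeness criteria of Dotsenko--Tamaroff~\cite{DT} and Khoroshkin~\cite{Khoroshkin}. Its role is to exclude degenerate varieties, such as nilpotent ones.

\section{Main result}\label{Section Main}
Throughout, $\K$ is an infinite field of arbitrary characteristic. An \defn{algebra} is a $\K$-vector space with a bilinear multiplication, and a \defn{variety} is an equational class of algebras. A variety is \defn{abelian} when it satisfies $xy=0$.

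We first check that the three graces satisfy our conditions. For the converse, we attach to a variety a space $L$ of identities of degree three, and show that $L$ determines all multilinear identities. We then find the possible $L$ by looking at degree four.

\subsection{The varieties}
We write $\Lie$ for the variety of Lie algebras (with $xx=0$), $\Ass$ for associative algebras, and $\Com$ for commutative associative algebras. When $\K$ has characteristic $p>0$ and $q=p^r$ with $r\geq1$, the subvariety of $\Com$ determined by $x^q=0$ is denoted $\Com_q$.

No categorical property can detect an invertible \defn{change of multiplication}
\[
x*y=\lambda xy+\mu yx,\qquad \lambda^2\neq\mu^2,
\]
so we must allow for those. Take $\delta\in\K$ with $4\delta\neq1$, let $\lambda\neq\mu$ be the roots of $t^2-t+\delta$, and put $\K'=\K(\lambda)$. We define $\Ass_\delta$ as the class of algebras $A$ for which $*$ is associative on $A\otimes\K'$. Thus $\Ass_0=\Ass$, and $\Ass_\delta$ is $\Ass$ up to a change of multiplication whenever $\K'=\K$.

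If $\K'\neq\K$, write the associator of $*$ as $f+\lambda g$ with $f$ and $g$ defined over~$\K$. Then $\Ass_\delta$ is the variety determined by $f=g=0$. As $f+\mu g$ is the associator of the opposite product, a $\K'$-algebra satisfies $f=g=0$ precisely when $*$ is associative. We therefore call the $\Ass_\delta$ the \defn{forms} of $\Ass$. They are the quasi-associative algebras of Albert~\cite{Albert}; see~\cite{MR} for the operadic point of view. Expanding $xy=(\lambda\, x*y-\mu\, y*x)/(\lambda-\mu)$, we find that associativity of $*$ with $\lambda+\mu=1$ implies
\begin{equation}\label{Eq Delta}
(xy)z-x(yz)=-\lambda\mu\,[y,[x,z]],\qquad\text{where $[x,y]=xy-yx$.}
\end{equation}

\begin{proposition}\label{Proposition Examples}
The varieties $\Lie$, $\Com$, $\Com_q$ and $\Ass_\delta$ are algebraically balanced and have flat sums.
\end{proposition}
\begin{proof}
For $\Ass$ and $\Com$, use Example~\ref{Example Associative} and exactness of $\otimes_\K$. The subvariety $\Com_q$ is closed under pushouts in $\Com$, because $x\mapsto x^q$ preserves sums and products; so it inherits both properties. The faithful functor $(-)\otimes\K'$ from $\Ass_\delta$ to the corresponding variety over $\K'$ preserves colimits and finite limits, so both properties descend from associative $\K'$-algebras to $\Ass_\delta$.

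The variety $\Lie$ is balanced because it is \LACC. By the Poincar\'e--Birkhoff--Witt theorem, a Lie algebra embeds in the augmentation ideal of its enveloping algebra, and this functor $\Lie\to\Ass$ preserves monomorphisms. It also preserves sums, being a left adjoint. Hence sums in $\Lie$ are flat.
\end{proof}

\subsection{Multilinear polynomials}
From now until Theorem~\ref{Theorem Main}, $\V$ is a non-abelian, algebraically balanced variety with flat sums. Since $\K$ is infinite, the homogeneous components of an identity of $\V$ are identities~\cite[Chapter~1]{ZSSS}. So the free $\V$-algebra $F(S)$ on a set of letters $S$ is graded by the degree in each letter. We write $P(S)$ for its multilinear component, or $P(n)$ when only $n=|S|$ matters.

Let $W=P(2)$ be the space of binary operations, with its involution $(\tau w)(x,y)=w(y,x)$. Its dimension $m$ is $1$ or $2$.

\begin{lemma}\label{Lemma Injective}
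Let $S_1$, \dots, $S_n$ be disjoint sets of letters, and $H_i$ a homogeneous component of $F(S_i)$. Then the substitution map $P(n)\otimes H_1\otimes\dots\otimes H_n\to F(S_1\cup\dots\cup S_n)$ is injective.
\end{lemma}
\begin{proof}
Let $B_i$ be the quotient of $F(S_i)$ by all components of total degree greater than that of $H_i$. Then $H_i$ is a subalgebra of $B_i$ with zero product, and
\[
H_1+\dots+H_n\to B_1+\dots+B_n
\]
is injective. The component of the sum on the left which has degree one in each $H_i$ is $P(n)\otimes H_1\otimes\dots\otimes H_n$. On this component, the morphism factors through the substitution map.
\end{proof}

\subsection{Shapes, and the space $L$}
For a bracketing of distinct letters, such as $y(b(xa))$, we write $\sh{y(b(xa))}$ for the span of the polynomials obtained by using arbitrary elements of $W$ as the multiplications. This space does not change when two factors are swapped. By Lemma~\ref{Lemma Injective}, it is a copy of $W^{\otimes(n-1)}$, where $n$ is the number of letters.

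In $P(x,y,b)$ we put $U_y=\sh{y(xb)}$, and define $U_x$ and $U_b$ likewise. In degree four, $A_{ab}$ denotes the image of $P(3)\otimes W$ obtained by substituting $W(a,b)$ for a letter. For $t=\sum w\otimes w'\in W\otimes W$ we write $t(y;x,b)=\sum w(y,w'(x,b))$. Our main invariant is
\[
L=\{t\in W\otimes W\mid t(y;x,b)\in U_x\}\cong U_x\cap U_y.
\]
It carries an involution $\sigma$ determined by
\[
t(y;x,b)=(\sigma t)(x;y,b).
\]
These are the identities which, like $(xb)y=x(by)$, move $b$ from $x$ to $y$. We shall also need
\[
\overline L=(1\otimes\tau)L=\{t\mid t(y;x,b)\in U_b\},\qquad L^\tau=(\tau\otimes1)L,
\]
and the smallest subspace $W_0$ of $W$ such that $L\subseteq W\otimes W_0$.

Subscripts indicate tensor factors; for instance, $L_{12}=L\otimes W\subseteq W^{\otimes3}$. We parametrise $\sh{(xa)(yb)}$ by
\[
e(w\otimes w'\otimes w'')=w\bigl(w''(y,b),w'(x,a)\bigr).
\]
Then $e(L_{12})$ consists of the sums of elements $t(q;x,a)$ with $t\in L$ and $q\in W(y,b)$, and $e(L^\tau_{13})$ of the sums of elements $t(p;y,b)$ with $t\in L$ and $p\in W(x,a)$.

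\begin{lemma}\label{Lemma Independent}
If $e(n)\in A_{ya}+A_{ab}$, then $n\in L_{12}$.
\end{lemma}
\begin{proof}
Let $B$ be the product of $F(y,b)$, truncated above degree two, with the one-dimensional algebra $\K a$ with zero product. It contains the subalgebra $Z=W(y,b)\oplus\K a$, whose product is zero. Write $e(n)=\sum_it_i(v_i;x,a)$, where the $v_i$ form a basis of $W(y,b)$. The space $A_{ya}+A_{ab}$ vanishes in $B+F(x)$. So, by flatness, $\sum_it_i(v_i;x,a)$ is zero in $Z+F(x)$. This algebra is graded by the degrees in $x$, $a$ and the $v_i$, and its component of type $(v_i,x,a)$ is $P(v_i,x,a)/U_x$. Hence each $t_i$ is in $L$.
\end{proof}

\subsection{A presentation}
For a finite set $S$ of letters other than $x$ and $y$, put
\[
M(S)=\bigoplus_{S=I\sqcup J}W\otimes P(x,I)\otimes P(y,J).
\]
Multiplication gives a map $M(S)\to P(x,y,S)$. Take $t\in L$, $b\in S$, $S\setminus\{b\}=I\sqcup J$, $p\in P(x,I)$ and $q\in P(y,J)$. We may view
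\[
t(q;p,b)-(\sigma t)(p;q,b)
\]
as an element of $M(S)$, with its terms in the summands $(I\cup\{b\},J)$ and $(I,J\cup\{b\})$. We call it a \defn{balancing element} for the letter $b$.

\begin{proposition}\label{Proposition Presentation}
The map $M(S)\to P(x,y,S)$ is surjective, and its kernel is spanned by the balancing elements. In particular, $P(x,y,b)=U_x+U_y$.
\end{proposition}
\begin{proof}
Let $B=F(S)$, $X=B\flat F(x)$ and $Y=B\flat F(y)$. All algebras in this proof are graded by the degrees in the letters. Call a degree \emph{small} when each letter occurs at most once. The other degrees span an ideal. Dividing it out, we see that graded morphisms which are bijective in small degrees induce a morphism of pushouts with the same property. For a graded vector space $G$, we write $F(G)$ for the free algebra on a homogeneous basis.

In small degrees, $X$ agrees with $F(\bigoplus_IP(x,I))$, and similarly for $Y$. So the component of $X+Y$ of type $(x,y,S)$ is $M(S)$. That of $X\boxplus_BY=B\flat F(x,y)$ is $P(x,y,S)$, and our map is the restriction of $\kappa_B$. It is surjective by coherence. By~\eqref{Eq Additive} and induction, $\Ker(\kappa_B)$ is the sum of the ideals $\Ker(\kappa_{F(b)})$ for $b\in S$. It remains to show that the intersection of $\Ker(\kappa_{F(b)})$ with $M(S)$ is spanned by the balancing elements for $b$.

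The algebra $X\boxplus_{F(b)}Y$ lies in the pushout, over $F(b)$, of the subalgebras $X\oplus F(b)$ of $F(x,S)$ and $Y\oplus F(b)$ of $F(y,S)$. For each $I\subseteq S\setminus\{b\}$, Lemma~\ref{Lemma Injective} lets us choose a decomposition
\[
P(x,I,b)=\bigl(W\otimes P(x,I)\bigr)\oplus G_I,
\]
where the first summand consists of the products with $b$. Put $G=\bigoplus_I(P(x,I)\oplus G_I)$. Then $F(\K b\oplus G)\to X\oplus F(b)$ is bijective in small degrees. Define $G'_J$ and $G'$ from $Y$ in the same way. In small degrees, the pushout is then $F(\K b\oplus G\oplus G')$.

Its component of type $(x,y,S)$ is the direct sum, over $S\setminus\{b\}=I\sqcup J$, of
\[
W\otimes G_I\otimes P(y,J),\qquad W\otimes P(x,I)\otimes G'_J,\qquad P(x,y,b)\otimes P(x,I)\otimes P(y,J).
\]
The space $M(S)$ has the same description, with the external direct sum $U_y\oplus U_x$ in the place of $P(x,y,b)$. The morphism $\kappa_{F(b)}$ is the identity on the first two summands, and on the third it is induced by $U_y\oplus U_x\to P(x,y,b)$. The kernel of this last map consists of the pairs $(t,-\sigma t)$ with $t\in L$.
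\end{proof}

\subsection{Degree four}
Lemmas~\ref{Lemma Injective} and~\ref{Lemma Independent} and Proposition~\ref{Proposition Presentation} make assertions about vector spaces which survive extension of scalars. Up to and including Proposition~\ref{Proposition Middle} we use nothing else, so there we replace $P$ by $P\otimes\overline\K$ and \emph{assume $\K$ algebraically closed}. Put
\[
N=L_{12}\cap L^\tau_{13},\qquad N_{ab}=e(N)\subseteq P(x,y,a,b),
\]
and let $N_{ba}$ be obtained from $N_{ab}$ by exchanging $a$ and $b$.

\begin{lemma}\label{Lemma N}
\begin{enumerate}
\item Every element of $N_{ab}$ is a sum of elements $t(y;w(x,a),b)$ with $t\in L$ and $w\in W_0$. Moreover, $N_{ab}\subseteq\sh{x(a(yb))}$.
\item $L(y;x,W(a,b))\subseteq N_{ab}+N_{ba}$. In particular, $m\dim L\leq2\dim N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $N\subseteq L^\tau_{13}\cap(W\otimes W_0\otimes W)$, an element of $N_{ab}$ is a sum of elements $t(p;y,b)=(\sigma t)(y;p,b)$ with $p\in W_0(x,a)$. As $N\subseteq L_{12}$, it is also a sum of elements $t(q;x,a)=(\sigma t)(x;q,a)$ with $q\in W(y,b)$.

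(2) The four summands of $M(\{a,b\})$ are
\[
D=W(y,P(x,a,b)),\quad E=\sh{(xa)(yb)},\quad E'=\sh{(xb)(ya)},\quad D'=W(x,P(y,a,b)).
\]
For $t\in L$ and $v\in W(a,b)$, the element $t(y;x,v)-(\sigma t)(x;y,v)$ of $D\oplus D'$ maps to zero. So it is a sum $r_1+r_2+r_3+r_4$, where the $r_i$ are sums of balancing elements in $D\oplus E$, $E\oplus D'$, $D\oplus E'$ and $E'\oplus D'$, respectively. The $E$-components of $r_1$ and $r_2$ cancel. The former is in $e(L^\tau_{13})$ and the latter in $e(L_{12})$, so both are in $N_{ab}$. Since $r_1$ maps to zero, its $D$-component maps into $N_{ab}$. Likewise, the $D$-component of $r_3$ maps into $N_{ba}$. These two components add up to $t(y;x,v)$.
\end{proof}

\subsection{The extreme cases}
When $L$ is $0$ or $W\otimes W$, the identities of $\V$ give rise to a solution of the pentagon equation. The construction of an algebra with a counit from the legs of such a solution, used in the next proof, is due to Baaj and Skandalis~\cite{BS}; see~\cite{Davydov,Militaru} for the algebraic version. We give the argument in full.

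\begin{lemma}\label{Lemma Pentagon}
Let $\dim W=2$, and let $\Phi$ be an automorphism of $W\otimes W$ such that $\Phi_{12}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12}$.
\begin{enumerate}
\item There is a non-scalar $\theta\in\End(W)$ such that $1\otimes\theta$ commutes with $\Phi$.
\item If $\Phi(\theta\otimes1)=(1\otimes\theta')\Phi$, then $\theta$ is a scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\Phi=\sum g_i\otimes h_i$, where $(g_i)$ and $(h_i)$ are bases of subspaces $G$ and $H$ of $\End(W)$. The equation $\Phi_{23}\Phi_{13}=\Phi_{12}\Phi_{23}\Phi_{12}^{-1}$ reads
\begin{equation}\label{Eq Legs}
\sum_{i,j}g_j\otimes g_i\otimes h_ih_j=\sum_i\Phi(1\otimes g_i)\Phi^{-1}\otimes h_i.
\end{equation}
So $H$ is closed under multiplication. So is $G$, by $\Phi_{13}\Phi_{12}=\Phi_{23}^{-1}\Phi_{12}\Phi_{23}$. Since $G\otimes H$ contains the invertible element $\Phi$, both $G$ and $H$ contain $1$.

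The map $\chi\mapsto g_\chi=\sum\chi(h_i)g_i$ is a bijection $H^*\to G$. By~\eqref{Eq Legs}, $\chi$ is multiplicative precisely when $\Phi(1\otimes g_\chi)\Phi^{-1}=g_\chi\otimes g_\chi$. In particular, the form $\epsilon$ with $g_\epsilon=1$ is a character of $H$, so $H\neq\End(W)$. If $\dim H\leq2$, then $H$ commutes with some non-scalar $\theta$, and we are done.

Otherwise $H$ is the algebra of upper triangular matrices in some basis, and has a character $\chi\neq\epsilon$. Then $g=g_\chi$ is invertible, $g\neq1$, and
\[
\sum g_i\otimes g^{-1}h_ig=\sum gg_i\otimes h_i.
\]
So $g$ normalises $H$, which forces $g\in H$. Applying $1\otimes\epsilon$ now gives $1=g$, a contradiction.

(2) Multiply the pentagon equation on the right by $\theta_1$. This gives
\[
\theta'_2\Phi_{23}\Phi_{13}\Phi_{12}=\Phi_{23}\theta'_2\Phi_{13}\Phi_{12},
\]
so $\theta'\otimes1$ commutes with $\Phi$. If $\theta$ is not a scalar, then neither is $\theta'$, and the centraliser of $\theta'$ is $\K[\theta']$. Hence $\Phi$, and with it $\theta\otimes1=\Phi^{-1}(1\otimes\theta')\Phi$, lies in $\K[\theta']\otimes\End(W)$. Then $\theta\otimes1$ commutes with $\Phi$, so $\theta\otimes1=1\otimes\theta'$, which is impossible.
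\end{proof}

\begin{proposition}\label{Proposition Extreme}
If $L=W\otimes W$, then the multiplication is commutative and associative. If $L=0$, then it satisfies $ba=-ab$ and $(ab)c=a(bc)+(ac)b$. In both cases $m=1$.
\end{proposition}
\begin{proof}
In $P(a,b,c)$, we have $U_a=U_c$ in the first case, and $U_a\oplus U_b=U_c\oplus U_b$ in the second. So we may define an automorphism $\Phi(w_1\otimes w_2)=\sum w_1'\otimes w_2'$ of $W\otimes W$ by
\[
w_2(w_1(a,b),c)\equiv\sum w_1'(a,w_2'(b,c)),
\]
where $\equiv$ is equality in the first case and congruence modulo $U_b$ in the second.

\emph{The pentagon equation.} Parametrise each bracketing of the word $abcd$ by $W^{\otimes3}$, the $i$-th factor being the operation written after the $i$-th letter. Re-bracketing in two ways gives
\begin{gather*}
((ab)c)d\xrightarrow{\Phi_{23}}(ab)(cd)\xrightarrow{\Phi_{12}}a(b(cd)),\\
((ab)c)d\xrightarrow{\Phi_{12}}(a(bc))d\xrightarrow{\Phi_{13}}a((bc)d)\xrightarrow{\Phi_{23}}a(b(cd)).
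\end{gather*}
In the first case these are equalities in $P(4)$, and the pentagon equation follows. In the second case they hold up to terms of the shapes
\[
((ab)d)c,\quad(a(cd))b,\quad((ac)b)d,\quad(ad)(bc),\quad a((bd)c).
\]
By repeated use of $\sh{a(pq)}\subseteq\sh{(ap)q}+\sh{(aq)p}$, all of these lie in
\[
J=A_{ac}+A_{ad}+\sh{((ab)d)c},
\]
and $P(4)=A_{ab}+A_{ac}+A_{ad}=J+\sh{((ab)c)d}$. Now $\dim P(3)=2m^2$, so $\dim J\leq5m^3$, while $\dim P(4)=6m^3$ by Proposition~\ref{Proposition Presentation}. Hence the first bracketing, and therefore each of the five, maps isomorphically onto $P(4)/J$. The pentagon equation follows again.

\emph{The case $m=2$ is impossible.} Consider $U_a\oplus U_b\oplus U_c\to P(a,b,c)$. Let $R$ be its image in the first case, and its kernel in the second. The symmetric group $S_3$ acts on $R$, and the inclusions, respectively projections, give isomorphisms $U_z\cong R$ for $z\in\{a,b,c\}$, compatibly with this action. The composite $U_c\cong R\cong U_a$ is $\pm\Phi$.

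Let $E_z\subseteq\End(R)$ be the copy of $\End(W)$ which acts on the inner operation of $U_z$. Conjugation by $S_3$ permutes $E_a$, $E_b$ and $E_c$. The transposition $(a\,b)$ belongs to $E_c$, where it corresponds to $\tau$. Identifying $R$ with $U_c$, we have
\[
E_c=\End(W)\otimes1,\qquad E_a=\Phi^{-1}(1\otimes\End(W))\Phi.
\]
By Lemma~\ref{Lemma Pentagon}(1), some non-scalar element of $E_a$ commutes with $E_c$. It is then fixed under conjugation by $(a\,b)$, so it lies in $E_a\cap E_b$. By symmetry, $E_a\cap E_c$ contains a non-scalar element too. This contradicts Lemma~\ref{Lemma Pentagon}(2).

\emph{The case $m=1$.} Here $ba=\varepsilon ab$ with $\varepsilon=\pm1$, and the pentagon equation says $\Phi=1$. In the first case the product is thus associative, and $(ab)c=\varepsilon(ca)b=(bc)a=\varepsilon(ab)c$ shows that $\varepsilon=1$. In the second case $(ab)c=a(bc)+\nu(ac)b$ for some $\nu\in\K$, where $a(bc)$ and $(ac)b$ are independent. Exchanging $a$ and $b$ shows that $\nu=1$. Exchanging $b$ and $c$ then shows that $\varepsilon=-1$.
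\end{proof}

\subsection{The intermediate case}
It remains to consider $m=2$ with $0<\dim L<4$. Call a two-dimensional subspace $Q$ of $W\otimes W$ \defn{regular} when it contains a tensor $t_0$ of rank two. Then
\[
Q=(\cA\otimes1)t_0=(1\otimes\cB)t_0
\]
for two-dimensional subspaces $\cA$ and $\cB$ of $\End(W)$ which contain $1$. Any such subspace is an algebra $\K[\theta]$. So $\cA$ and $\cB$ are the stabilisers of $Q$ in the two factors; we call them its \defn{first} and \defn{second algebra}.

\begin{lemma}\label{Lemma Regular}
Let $Q$ and $Q'$ be regular. The dimension of $Q_{12}\cap Q'_{13}$ is $2$ if their first algebras coincide, and at most $1$ otherwise.
\end{lemma}
\begin{proof}
Let $\K[\theta]$ and $\K[\theta']$ be the first algebras. Use tensors of rank two in $Q$ and $Q'$ to identify the second and third factors of $W^{\otimes3}$ with $W^*$. The intersection becomes the space of bilinear maps $f\colon W\times W\to W$ with
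\[
f(\theta v,v')=\theta f(v,v'),\qquad f(v,\theta'v')=\theta'f(v,v').
\]
If the algebras coincide, this space has dimension $2$, because $W$ is free of rank one over $\K[\theta]$. Otherwise $[\theta,\theta']\neq0$. This commutator kills the span of the values of $f$, which is stable under $\theta$ and $\theta'$. If $f\neq0$, that span is thus a common eigenline, of which there is at most one. Writing $\alpha$ and $\alpha'$ for the eigenvalues, $f$ factors through the one-dimensional space $W/(\theta-\alpha)W\otimes W/(\theta'-\alpha')W$.
\end{proof}

\begin{proposition}\label{Proposition Middle}
If $m=2$ and $0<\dim L<4$, then $\dim L=2$, and there is an associative operation $w\in W$ such that $w$ and $\tau w$ form a basis of $W$.
\end{proposition}
\begin{proof}
We first exclude all $L$ which are not regular. A two-dimensional space of tensors of rank at most one has the form $W\otimes w$ or $u\otimes W$, so there are four cases.

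\emph{Case 1: $W_0=\K w$ is a line.} Write $w$ as juxtaposition. Lemma~\ref{Lemma N}, together with injectivity of $W\otimes P(x,a,b)\to P(x,y,a,b)$, shows that the two-dimensional space $w(x,W(a,b))$ lies in the span of $(xa)b$ and $(xb)a$. So these two elements form a basis of it. In particular, $(xa)b=(w\otimes v)(x;b,a)$ for some $v\in W$. Then $w\otimes v\in L$, so $v\in W_0$, and $(xa)b=\nu x(ba)$ with $\nu\neq0$. Now
\begin{gather*}
((xa)b)c=\nu(xa)(cb)=\nu^2x((cb)a)=\nu^3x(c(ab)),\\
((xa)b)c=\nu(x(ba))c=\nu^2x(c(ba)).
\end{gather*}
Lemma~\ref{Lemma Injective} gives $ba=\nu ab$. This makes $(xa)b$ and $(xb)a$ proportional, a contradiction.

\emph{Case 2: $L$ is spanned by a tensor of rank two.} The second legs of a non-zero element of $L_{12}$ span $W$, and those of an element of $L^\tau_{13}$ span at most a line. So $N=0$, which contradicts Lemma~\ref{Lemma N}(2).

\emph{Case 3: $L=u\otimes W$.} Since $N\neq0$, we have $\tau u=\pm u$. Since $\overline L=L$, the space $u(y,W(x,b))$ equals $U_x\cap U_y\cap U_b$, and is symmetric in the three letters. Hence
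\begin{align*}
G&=u(W(a,b),W(c,d))=u(a,\sh{b(cd)}),\\
G'&=u(W(a,c),W(b,d))=u(a,\sh{c(bd)}).
\end{align*}
By Lemma~\ref{Lemma Injective}, it follows that
\[
G\cap G'=u\bigl(a,u(b,W(c,d))\bigr)=u(v(a,b),W(c,d))
\]
for some non-zero $v\in W$. The permutation $(a\,c)(b\,d)$ preserves both $G$ and $G'$, so $G\cap G'=u(W(a,b),v(c,d))$ as well. Thus $v\otimes W=W\otimes v$, which is absurd.

\emph{Case 4: $\dim L=3$.} The six-dimensional spaces $L_{12}$ and $L^\tau_{13}$ are distinct. Indeed, a space stable under $\End(W)$ in both the second and the third factor has dimension divisible by $4$. So $\dim N\leq5$. Parametrise $\sh{y(b(ax))}$ by
\[
f(w_1\otimes w_2\otimes w_3)=w_1(y,w_2(b,w_3(a,x))).
\]
Then $f(\overline L_{12})=e(L^\tau_{13})\subseteq A_{yb}$ and $f(\overline L_{23})=W(y,U_b\cap U_x)\subseteq A_{ab}$.

Suppose that $\overline L_{12}+\overline L_{23}=W^{\otimes3}$. Then $\sh{y(b(ax))}\subseteq A_{yb}+A_{ab}$. Using this with $a$ and $b$ exchanged, we find
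\[
e(L^\tau_{13})\subseteq\sh{y(b(ax))}\subseteq\sh{y(a(bx))}+A_{ab}\subseteq A_{ya}+A_{ab}.
\]
Lemma~\ref{Lemma Independent} gives $L^\tau_{13}\subseteq L_{12}$, which we have excluded.

So the annihilators of $\overline L_{12}$ and $\overline L_{23}$ meet non-trivially. This forces $\overline L=\Ker(\psi\otimes\psi)$ for some $\psi\in W^*$, and then $\overline L_{12}\cap\overline L_{23}$ has dimension $5$. By Lemma~\ref{Lemma Independent}, its image under $f$ lies in $N_{ab}$. Hence $\dim N=5$ and $N_{ab}\subseteq W(y,U_b\cap U_x)$. The annihilator of $N$ is
\[
(\psi\otimes\psi\tau\otimes W^*)+(\psi\tau\otimes W^*\otimes\psi\tau),
\]
which has dimension $3$ only if $\psi\tau$ is a multiple of $\psi$. So $\overline L=L$, that is, $U_b\cap U_x=U_a\cap U_x$. Lemma~\ref{Lemma N}(2) now says that $L\otimes W\subseteq W\otimes L$, whence $W_0\otimes W\subseteq L$. This is impossible, as $W_0=W$.

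\emph{The regular case.} Let $\cA$ and $\cB$ be the first and second algebra of $L$. Lemma~\ref{Lemma N}(2) gives $\dim N\geq2$. So, by Lemma~\ref{Lemma Regular}, $\tau\cA\tau=\cA$ and $\dim N=2$, whence
\[
L(y;x,W(a,b))=N_{ab}\oplus N_{ba}.
\]
Parametrise $\sh{y(x(ba))}$ by $w_1(y,w_2(x,w_3(b,a)))$. The left-hand side becomes $L_{12}$, and Lemma~\ref{Lemma N}(1) gives $N_{ab}\subseteq L_{12}\cap L_{23}$ and $N_{ba}\subseteq L_{12}\cap\overline L_{23}$. We apply Lemma~\ref{Lemma Regular} again, now with the middle factor as the common one. It shows that $\cB=\cA$ and $N_{ab}=L_{12}\cap L_{23}$. By Lemma~\ref{Lemma N}(1), therefore,
\begin{equation}\label{Eq Ends}
L(y;x,W(a,b))\cap\sh{y(b(xa))}\subseteq\sh{x(a(yb))}.
\end{equation}
Moreover, $L\otimes W\subseteq W\otimes(L+\overline L)$ and $W_0=W$, so $W\otimes W=L\oplus\overline L$. In particular, for any three letters, the three spaces $U_z$ have zero intersection.

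The decomposition $L\oplus\overline L$ is one of modules over $\cA\otimes\cA$, and $W\otimes W$ is free of rank one. So $\cA$ is not local: it is the algebra of diagonal matrices for a basis $w$, $w'$ of $W$. The involution $\tau$ permutes the lines $\K w$ and $\K w'$, and does so non-trivially because $\overline L\neq L$. We may thus take $w'=\tau w$. Writing $w$ as juxtaposition, we find that $U_x\cap U_y=L(y;x,b)$ has one of the two bases
\[
\{y(xb),\ (bx)y\}\qquad\text{or}\qquad\{(xb)y,\ y(bx)\}.
\]

Take the first basis, so that $y(xb)=\alpha x(yb)+\beta(by)x$ for some scalars $\alpha$ and $\beta$. The element
\[
y(x(ba))=\alpha x(y(ba))+\beta((ba)y)x
\]
belongs to the left-hand side of~\eqref{Eq Ends}. By Lemma~\ref{Lemma Injective}, it follows that $\alpha y(ba)\in U_a$ in $P(y,a,b)$. Since $y(ba)\in U_y\cap U_b$, we get $\alpha=0$, and so $\beta\neq0$. But then
\begin{gather*}
y(x(ba))=\beta y((ax)b)=\beta^2(by)(ax),\\
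y(x(ba))=\beta((ba)y)x=(a(yb))x=\beta^{-1}(yb)(xa),
\end{gather*}
while $(by)(ax)$ and $(yb)(xa)$ are independent by Lemma~\ref{Lemma Injective}.

So we have the second basis, and $(xb)y=\alpha x(by)+\beta(yb)x$. Now
\[
(x(ab))y=\alpha x((ab)y)+\beta(y(ab))x
\]
belongs to the left-hand side of~\eqref{Eq Ends}, so $\beta y(ab)\in U_a$. Since $y(ab)\in U_y\cap U_b$, we get $\beta=0$, and so $\alpha\neq0$. Re-bracketing $((ab)c)d$ in two ways gives $\alpha^2=\alpha^3$. Hence $\alpha=1$ and $w$ is associative.
\end{proof}

\subsection{A characterisation of the three graces}
We now return to an arbitrary infinite field.

\begin{theorem}\label{Theorem Main}
For a non-abelian variety $\V$ of algebras over an infinite field, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\V$ is algebraically balanced and has flat sums;
\item[(ii)] $\V$ is one of $\Lie$, $\Com$, $\Com_q$ or $\Ass_\delta$.
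\end{enumerate}
When they hold, $\V$ is $\Lie$ if and only if the functors $B\flat(-)$ preserve binary sums, $\V$ is $\Com$ or some $\Com_q$ if and only if they preserve binary products, and $\V$ is a form of $\Ass$ if and only if they do neither.
\end{theorem}
\begin{proof}
Proposition~\ref{Proposition Examples} says that (ii) implies (i). Assume (i). We first find a variety $\V_0\supseteq\V$ amongst $\Lie$, $\Com$ and the $\Ass_\delta$, using Propositions~\ref{Proposition Extreme} and~\ref{Proposition Middle}.

If $L=W\otimes W$, take $\V_0=\Com$. If $L=0$, then the identity $(ab)c=a(bc)+(ac)b$ gives $y(xx)=0$. So $xx=0$ by Lemma~\ref{Lemma Injective}, and we take $\V_0=\Lie$. In the remaining case, $\lambda xy+\mu yx$ is associative for some $\lambda$, $\mu\in\overline\K$ with $\lambda^2\neq\mu^2$. We may scale these so that $\lambda+\mu=1$. In~\eqref{Eq Delta}, the double commutator is non-zero by Lemma~\ref{Lemma Injective}. So $\delta=\lambda\mu$ is in $\K$, and we take $\V_0=\Ass_\delta$.

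Let $P_0(n)$ be the multilinear components for $\V_0$. The surjection $P_0(n)\to P(n)$ is bijective for $n\leq3$, because $\dim P(3)=2m^2-\dim L$ is $1$, $2$ or $6$ in the respective cases. So $\V$ and $\V_0$ have the same $W$, $L$ and $\sigma$. Proposition~\ref{Proposition Presentation} applies to both varieties, and shows by induction that $P_0(n)\to P(n)$ is bijective for all $n$.

In a free associative algebra, the complete linearisation of a non-zero homogeneous element is non-zero, since distinct words produce disjoint sets of multilinear words. The same then holds in a free Lie algebra, which embeds in a free associative algebra, and in a free algebra of $\Ass_\delta$, by extension of scalars. So $\V=\V_0$ in these two cases.

If $\V_0=\Com$, then $\V$ is determined within $\Com$ by the monomials $x_1^{d_1}\cdots x_n^{d_n}$ which vanish. By Lemma~\ref{Lemma Injective}, such a monomial vanishes only if some $x_i^{d_i}$ does. So either $\V=\Com$, or $\V$ is determined by $x^q=0$ with $q\geq2$ minimal. In the latter case $(x+y)^q=0$, while $x^iy^{q-i}\neq0$ for $0<i<q$. Hence the corresponding binomial coefficients vanish in $\K$, and $q$ is a power of the characteristic. This proves (ii).

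The functors $B\flat(-)$ preserve sums in $\Lie$. In the other varieties they do not, because $L\neq0$. In $\Com$ and $\Com_q$, the functor $B\flat X=X\oplus(B\otimes X)$ preserves products. Finally, take $B=F(b)$, and $X=\K x$ and $Y=\K y$ with zero product. The component of type $(x,y,b)$ of $B\flat(X\times Y)$ is $P(x,y,b)/U_b$, and it maps to zero in $B\flat X\times B\flat Y$. In $\Lie$ and $\Ass_\delta$ this component is non-zero, so there products are not preserved.
\end{proof}

\begin{corollary}\label{Corollary Associativity}
For a variety $\V$ of algebras over an algebraically closed field, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\V$ is contained in an algebraically balanced variety with flat sums which is not \LACC;
\item[(ii)] after a change of multiplication, the associative law holds in $\V$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (ii) says that $\V$ is contained in some $\Ass_\delta$. Abelian varieties and $\Lie$ are \LACC, the $\Ass_\delta$ are not, and $\Com_q\subseteq\Com\subseteq\Ass_0$. Now apply Theorem~\ref{Theorem Main}.
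\end{proof}

\begin{remark}
If $\V$ is \LACC, then each $M(S)\to P(x,y,S)$ is bijective, whether or not sums are flat. This gives $L=0$, $\dim P(3)=2m^2$ and $\dim P(4)=6m^3$, which is all that the second case of Proposition~\ref{Proposition Extreme} requires. So that proposition also replaces the system of $128$ polynomial equations which is shown to be inconsistent, by computer, in~\cite{GV2}.
\end{remark}

\section{Other varieties}\label{Section Other}
We close with some comments on the hypotheses of Theorem~\ref{Theorem Main}, and on what it leaves open.

\subsection{}
Neither of the two conditions can be omitted. The variety of all algebras has flat sums, by the usual normal form in a free product, but it is not algebraically coherent~\cite{CGV}. The variety determined by $x(yz)=0=(xy)z$ does not have flat sums, as Lemma~\ref{Lemma Injective} fails for it. It is, however, algebraically balanced. Indeed, there
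\[
X\boxplus_BY=X\oplus Y\oplus(X_B\otimes Y_B)\oplus(Y_B\otimes X_B),\qquad X_B=X/(XX+BX+XB),
\]
and $BX+XB$ is additive in $B$.

\subsection{}
We do not know whether~\eqref{Eq Additive} is automatic for an algebraically coherent variety of algebras with flat sums. If it is, then coherence and flatness alone characterise the three graces.

\subsection{}
Over a finite field the list is longer. Boolean rings are closed under pushouts amongst commutative associative $\mathbb{F}_2$-algebras, so they form an algebraically balanced variety with flat sums. Our method depends on homogeneity, and does not classify such examples.

\subsection{}
Both conditions make sense in any semi-abelian category, and both hold for groups. The proofs of Lemma~\ref{Lemma Injective}, Lemma~\ref{Lemma Independent} and Proposition~\ref{Proposition Presentation} remain valid for algebras with several bilinear multiplications. The subsequent analysis uses $\dim W\leq2$, and we leave the classification in that generality open.

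\end{document}
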